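\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{constr}[lem]{Construction}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title{The Kahn--Priddy map and cardinalities in the $K(1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Carmeli and Yuan's formula for the cardinality of a connected $\pi$-finite $p$-space in the $K(1)$-local sphere, at every prime $p$. The essential case is $|BC_2|=1+\varepsilon$. We deduce it from an addition law for the Kahn--Priddy map and one computation with $\Sq^4$, which together replace the Grothendieck--Witt theory of the original proof.
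\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. Among the linear functionals on functions $G\to\mathbb{Q}$, the sum $f\mapsto\sum_g f(g)$ is singled out by two properties: it is invariant under translation, and it takes the value $1$ on the delta function at the identity. These properties therefore determine the sum of the constant function $1$, which is the order of $G$.

Hopkins and Lurie \cite{HL} showed that in $K(n)$-local homotopy theory one can sum over any \emph{$\pi$-finite} space, meaning a space with finitely many components and finitely many nonzero homotopy groups, all of them finite. The group $BC_p$ is such a space, and summation over it has the same two properties. In this paper we use them to compute its ``order'' at height one.

\subsection{Cardinalities in the $K(1)$-local sphere}

Fix a prime $p$ and write $R=\Sph_{K(1)}$ for the $K(1)$-local sphere. The ring $\pi_0R$ is $\ZZ_p$ if $p$ is odd, and $\ZZ_2[\varepsilon]/(\varepsilon^2,2\varepsilon)$ if $p=2$. Summation over a $\pi$-finite space $A$ is a map $\int_A\colon R^0(A)\to\pi_0R$.

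\begin{defn}[{\cite[Definition 2.1.5]{AmbiHeight}}]
The \emph{cardinality} of $A$ is $|A|=\int_A1\in\pi_0R$.
\end{defn}

For connected $A$, its rational counterpart is the number $|A|_0=\prod_{i\ge1}|\pi_iA|^{(-1)^i}$. Our goal is the following theorem, in which $\log_2$ is the logarithm to base $2$.

\begin{thmx}[{Carmeli--Yuan \cite[Theorem A]{CY}}]\label{thm:main}
If $A$ is a connected $\pi$-finite space whose homotopy groups are $p$-groups, then
\[
|A|=\begin{cases}
1&\text{for $p$ odd},\\
1+\log_2(|A|_0)\cdot\varepsilon&\text{for $p=2$}.
\end{cases}
\]
In particular, $|BC_2|=1+\varepsilon$ at the prime $2$.
\end{thmx}

The difficulty lies in deciding whether $|BC_2|$ is $1$ or $1+\varepsilon$. To do so, Carmeli and Yuan construct a higher semiadditive refinement of Grothendieck--Witt theory. Using theorems of Friedlander and of Fiedorowicz--Hauschild--May, they identify $R$, together with its summation maps over finite $2$-groups, with the $K(1)$-local Grothendieck--Witt theory of a suitable finite field. They then recognize $|BC_2|$ as the class of the bilinear form $2xy$. We know of no other proof of this case. Li \cite{Li} has since expressed the cardinality of an arbitrary $\pi$-finite space in terms of $|BC_p|$.

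\subsection{Outline of results}

Let $p=2$, and write $\pi^0$ for unreduced stable cohomotopy. Let $\tau\in\pi^0(BC_2)$ be the transfer of $1$ along the universal double cover. The reduced class
\[
\lambda=\tau-2\colon\ \Sigma^\infty BC_2\longrightarrow\Sph
\]
is the \emph{Kahn--Priddy map}. Let $m\colon BC_2\times BC_2\to BC_2$ be the multiplication, and let $\lambda_1,\lambda_2$ be the pullbacks of $\lambda$ along the two projections. Translation invariance shows that $|BC_2|$ is a coefficient in the addition law of $\lambda$.

\begin{thmx}\label{thm:law}
In $R^0(BC_2\times BC_2)$ we have
\[
m^*\lambda=\lambda_1+\lambda_2+|BC_2|\cdot\lambda_1\lambda_2.
\]
\end{thmx}

Thus the inequality $|BC_2|\ne1$ reduces to a statement of classical homotopy theory, which can be checked on a complex of dimension three.

\begin{thmx}\label{thm:nonzero}
The class
\[
\Theta=m^*\lambda-\lambda_1-\lambda_2-\lambda_1\lambda_2\ \in\ \pi^0(BC_2\times BC_2)
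\]
has nonzero image in $R^0(\RP^1\times\RP^2)$, and hence in $R^0(BC_2\times BC_2)$.
\end{thmx}

The reason is that the functional operation associated with $\Sq^4$ kills $\lambda_1\lambda_2$ and takes $\lambda$ to the cube of the generator of $H^1(BC_2;\FF_2)$, and cubing is not additive.

\begin{rem}[Earlier work]
Let $V=C_2\times C_2$, and let $H_1,H_2,H_3$ be its subgroups of order two. Then $\Theta$ is the image of the Brauer relation $\sum_i[V/H_i]-[V/1]-2[V/V]$ in the Burnside ring of $V$. Szymik \cite[Example 5.1]{Szymik} showed that this relation survives localization at height one, using the homology of an image-of-$J$ space. The nonvanishing on $BC_2\times BC_2$ in Theorem~\ref{thm:nonzero} is therefore essentially his, although we do not use his result. What we believe to be new is its connection with $|BC_2|$, given by Theorem~\ref{thm:law}, and its short proof using $\Sq^4$.

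The two properties of $\lambda$ that we need are classical, and we include their proofs. It is a $K(1)$-equivalence (see \cite[Lemma 3]{HopkinsK1}, and \cite{Balderrama} for a detailed study of $K(1)$-local projective spectra), and it is detected by Steenrod squares (see \cite{KP,Lin}). We also include proofs of two known steps that are shared with \cite{CY}: the value of $|BC_p|$ in complex $K$-theory \cite[Lemma 5.3.3]{TeleAmbi}, and the reduction from $A$ to $BC_p$, which \cite{CY} derives from \cite[Theorem A(4)]{AmbiHeight}.
\end{rem}

\subsubsection*{Outline of paper}
Section~\ref{sec:prelim} states the results that we quote. Theorems~\ref{thm:law} and~\ref{thm:nonzero} are proved in Sections~\ref{sec:law} and~\ref{sec:sq}, independently of each other. Section~\ref{sec:card} deduces Theorem~\ref{thm:main}.

\section{Integration and the $K(1)$-local sphere}\label{sec:prelim}

We write $K=KU^\wedge_p$, and we use the same letter for a class in $\pi^0(X)$ and for its images in $R^0(X)$ and $K^0(X)$. Classes pulled back from a point are called constants. For a spectrum $E$ and pointed spaces $X,Y$, we identify $\widetilde E^0(X\wedge Y)$ with the group of classes in $E^0(X\times Y)$ that vanish on $X\vee Y$.

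\subsection{The rules of integration}

Let $E$ be $R$ or $K$. A map $f\colon X\to Y$ of $\pi$-finite spaces has an additive integration map $\int_f\colon E^0(X)\to E^0(Y)$, written $\int_X$ when $Y=\pt$ \cite{HL}. We use the following formal rules.
\begin{itemize}
\item[(I1)] For composable maps, $\int_g\int_f=\int_{gf}$.
\item[(I2)] We have $\int_f(x\cdot f^*y)=(\int_fx)\cdot y$, and $\int_f$ commutes with the unit $R\to K$.
\item[(I3)] If $f'\colon X'\to Y'$ is the homotopy pullback of $f$ along $g\colon Y'\to Y$, and $g'\colon X'\to X$ is the other projection, then $\int_{f'}g'^*x=g^*\int_fx$.
\item[(I4)] If $f$ is a finite covering, then $\int_f$ is the classical transfer.
\end{itemize}
The first three are \cite[Propositions 2.1.15, 2.1.14 and 3.1.13]{TeleAmbi}. The last holds by construction, since both maps are induced by the fiberwise sum $\bigoplus_{f^{-1}(y)}E\to E$.

\subsection{Classical computations}

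\begin{itemize}
\item[(C1)] We have $K^*(BC_p)=K^*[t]/(t^p-1)$, where $t$ is the line bundle of a faithful character. The transfer of $1$ along $\pt\to BC_p$ is the regular representation $1+t+\dots+t^{p-1}$ \cite{Atiyah}.
\item[(C2)] For $k\ge2$, the map $B^kC_p\to\pt$ is a $K(1)$-equivalence \cite{AH}.
\item[(C3)] The unit $\pi_0R\to\pi_0K=\ZZ_p$ is injective for $p$ odd, and has kernel $\{0,\varepsilon\}$ for $p=2$.
\item[(C4)] For $p=2$, the unit $\Sph\to R$ induces an isomorphism on $\pi_2=\ZZ/2\cdot\eta^2$ and a surjection $\ZZ/24\to\ZZ/8$ on $\pi_3$.
\end{itemize}
The last two are part of the standard computation of $\pi_*R$; see \cite[\S4]{Bousfield} and \cite[\S8]{Ravenel}. In terms of the fiber sequence $R\to KO^\wedge_2\xrightarrow{\psi^3-1}KO^\wedge_2$, statement (C4) records Adams's results that $\eta^2$ is nonzero in $\pi_2KO$ and that the Hopf map $\nu$ has real $e$-invariant $\pm1/24$ \cite[\S7]{Adams}.

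\section{The addition law of the Kahn--Priddy map}\label{sec:law}

The goal of this section is Theorem~\ref{thm:law}. We first establish the two properties of summation with which the paper began, and then apply them in $K$ and in $R$.

\subsection{Translation invariance}

Let $B=BC_p$, for any prime $p$. Let $m,q_1,q_2\colon B\times B\to B$ be the multiplication and the projections, and write $x_i=q_i^*x$ for a cohomology class $x$ on $B$. The role of the delta function is played by $\tau\in\pi^0(B)$, the transfer of $1$ along $\pt\to B$.

\begin{lem}\label{lem:haar}
Let $E$ be $R$ or $K$, and let $x,y\in E^0(B)$. Then
\[
\int_B\tau=1,\qquad \int_{q_2}m^*x=\int_Bx,\qquad \int_{q_2}x_1y_2=\Big(\int_Bx\Big)\,y.
\]
\end{lem}

\begin{proof}
The first formula follows from (I4) and (I1), applied to $\pt\to B\to\pt$. Both $(m,q_2)$ and $(q_1,q_2)$ are self-equivalences of $B\times B$, so each of $m$ and $q_1$ exhibits $q_2$ as a pullback of $B\to\pt$. By (I3), both $\int_{q_2}m^*x$ and $\int_{q_2}x_1$ equal the constant $\int_Bx$. This gives the second formula and, with (I2), the third.
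\end{proof}

\begin{cor}\label{cor:K}
For $p$ odd, $|BC_p|=1$. For $p=2$, $|BC_2|\in\{1,1+\varepsilon\}$.
\end{cor}

\begin{proof}
Take $E=K$. Integrating the identity $m^*t^j=t_1^jt_2^j$ along $q_2$ gives $\int_Bt^j=(\int_Bt^j)\,t^j$. By (C1), this forces $\int_Bt^j=0$ for $0<j<p$. Hence
\[
1=\int_B\tau=\sum_{j=0}^{p-1}\int_Bt^j=\int_B1\quad\text{in }\pi_0K.
\]
By (I2) the right side is the image of $|B|$, so (C3) gives the claim.
\end{proof}

\subsection{The coefficient in the addition law}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $p=2$. By (C1), the image of $\lambda$ in $K$-theory is $t-1$, which freely generates the $K^*$-module $\widetilde K^*(B)$. So $\lambda\colon\Sigma^\infty B\to\Sph$ induces an isomorphism in $K$-cohomology, and hence in cohomology with coefficients in $K/2=K(1)$. It is therefore a $K(1)$-equivalence, and so is $\lambda\wedge\lambda$. Consequently $\widetilde R^0(B)$ and $\widetilde R^0(B\wedge B)$ are free $\pi_0R$-modules of rank one, on $\lambda$ and on $\lambda_1\lambda_2$ respectively.

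The class $m^*\lambda-\lambda_1-\lambda_2$ vanishes on $B\vee B$, so there is a $c\in\pi_0R$ with
\[
m^*\lambda=\lambda_1+\lambda_2+c\,\lambda_1\lambda_2.
\]
Integrate along $q_2$. By Lemma~\ref{lem:haar}, the terms $m^*\lambda$ and $\lambda_1$ have the same integral, and what remains is
\[
0=\Big(|B|+c\int_B\lambda\Big)\lambda.
\]
Corollary~\ref{cor:K} gives $2|B|=2$, so $\int_B\lambda=\int_B\tau-2|B|=-1$. Since $\lambda$ is a free generator, $c=|B|$.
\end{proof}

\section{Detecting the Brauer relation}\label{sec:sq}

In this section we prove Theorem~\ref{thm:nonzero}. Let $p=2$, $B=BC_2=\RP^\infty$ and $H=H\FF_2$, and write $H^*(B)=\FF_2[a]$.

\subsection{The functional operation of $\Sq^4$}

\begin{constr}
Let $I$ be the fiber of the unit $\Sph\to H$, and let $\partial\colon H\to\Sigma I$ be the boundary map. Since $\Sq^4$ kills the unit, there is a map $h\colon I\to\Sigma^3H$ with $\Sq^4=\Sigma h\circ\partial$. For a space $X$ we have $H^{-1}(X)=0$, and so
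\[
I^0(X)=\ker\big(\pi^0(X)\to H^0(X)\big).
\]
For example, $I^0(B)$ contains $2$, $\tau$ and $\lambda$. The induced map $h\colon I^0(X)\to H^3(X)$ is natural in $X$ and $\pi^0(X)$-linear, because it comes from a map of spectra.
\end{constr}

\begin{lem}\label{lem:h}
We have $h(xy)=0$ for all $x,y\in I^0(X)$, and $h(\lambda)=a^3$.
\end{lem}

\begin{proof}
By linearity $h(xy)=x\cdot h(y)$. This vanishes because $x$ acts on $H^3(X)$ through its image in $H^0(X)$, which is zero.

Next, $h(2)=0$ because $2$ is a constant, and $H^3(B)=\{0,a^3\}$. It thus suffices to show that $h(\tau)\ne0$. Let $\sigma$ be the real sign representation. Dualizing the cofiber sequence $(C_2)_+\to S^0\to S^\sigma$ and taking homotopy orbits gives a cofiber sequence $B^{-\sigma}\to\Sigma^\infty_+B\xrightarrow{\tau}\Sph$. The cofiber of $\tau$ is therefore the Thom spectrum $B^{1-\sigma}$, and the lift of $\tau$ to $I$ extends to a map of cofiber sequences
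\[
\begin{tikzcd}
\Sigma^\infty_+B\ar[r,"\tau"]\ar[d]&\Sph\ar[r]\ar[d,equal]&B^{1-\sigma}\ar[r,"d"]\ar[d,"U"]&\Sigma\Sigma^\infty_+B\ar[d]\\
I\ar[r]&\Sph\ar[r]&H\ar[r,"\partial"]&\Sigma I.
\end{tikzcd}
\]
The right square gives $\Sq^4U=d^*\Sigma h(\tau)$. The middle square shows that $U\in H^0(B^{1-\sigma})=\FF_2$ is nonzero, so $U$ is the Thom class. The total Stiefel--Whitney class of $1-\sigma$ is $(1+a)^{-1}=\sum_ja^j$. Hence $\Sq^4U=a^4U\ne0$, and so $h(\tau)\ne0$.
\end{proof}

\subsection{Restriction to $\RP^1\times\RP^2$}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
Since $m^*a=a_1+a_2$, Lemma~\ref{lem:h} gives
\[
h(\Theta)=(a_1+a_2)^3-a_1^3-a_2^3=a_1^2a_2+a_1a_2^2.
\]
On $\RP^1\times\RP^2$ this restricts to $a_1a_2^2\ne0$. As $\Theta$ vanishes on $B\vee B$, its restriction is thus a nonzero element of $\widetilde\pi^0(M)$, where
\[
M=\RP^1\wedge\RP^2=S^2\cup_2e^3.
\]
The cell structure of $M$ gives an exact sequence, natural in the spectrum $E$,
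\[
0\longrightarrow(\pi_3E)/2\longrightarrow\widetilde E^0(M)\longrightarrow\pi_2E.
\]
By (C4), the unit $\Sph\to R$ is injective on both outer terms. It is therefore injective on the middle term, and $\Theta$ remains nonzero in $\widetilde R^0(M)\subseteq R^0(\RP^1\times\RP^2)$.
\end{proof}

\section{Cardinalities of $\pi$-finite $p$-spaces}\label{sec:card}

We now return to an arbitrary prime $p$. It remains to reduce Theorem~\ref{thm:main} to the case of $BC_p$ and to combine the previous two sections.

\begin{prop}\label{prop:reduce}
For $A$ as in Theorem~\ref{thm:main}, we have $|A|=|BC_p|^{-\log_p|A|_0}$.
\end{prop}

\begin{proof}
Let $k\ge1$, and let $e\colon\pt\to B^{k+1}C_p$ be the base point. By (C2), the class $\int_e1\in R^0(B^{k+1}C_p)$ is a constant. Pulling back along $e$ and using (I3) shows that this constant is $|B^kC_p|$. If a map $f\colon X\to Y$ of $\pi$-finite spaces is a pullback of $e$, then (I3) gives $\int_f1=|B^kC_p|$ as well. By (I1) and (I2),
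\begin{equation}\label{eq:mult}
|X|=|B^kC_p|\cdot|Y|.
\end{equation}
The case $f=e$ reads $1=|B^kC_p|\cdot|B^{k+1}C_p|$. So $|BC_p|$ is a unit and $|B^kC_p|=|BC_p|^{-(-1)^k}$.

A finite $p$-group acting on a nontrivial finite $p$-group fixes an element of order $p$. The Postnikov tower of $A$ can therefore be refined to a finite tower of connected spaces
\[
A=A_n\to\dots\to A_1\to A_0=\pt
\]
in which each map is a pullback of $e$ for some $k\ge1$. Such a step up the tower adds $(-1)^k$ to $\log_p|A_i|_0$, and by \eqref{eq:mult} it multiplies $|A_i|$ by $|BC_p|^{-(-1)^k}$. The formula follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p$ odd, combine Corollary~\ref{cor:K} with Proposition~\ref{prop:reduce}.

Let $p=2$. By Theorem~\ref{thm:law}, the image of $\Theta$ in $R^0(BC_2\times BC_2)$ is $(|BC_2|-1)\lambda_1\lambda_2$. By Theorem~\ref{thm:nonzero}, this image is nonzero. Hence $|BC_2|\ne1$, and Corollary~\ref{cor:K} leaves only $|BC_2|=1+\varepsilon$. Since $\varepsilon^2=2\varepsilon=0$, Proposition~\ref{prop:reduce} now gives
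\[
|A|=(1+\varepsilon)^{-\log_2|A|_0}=1+\log_2(|A|_0)\cdot\varepsilon.\qedhere
\]
\end{proof}

\phantomsection\addcontentsline{toc}{section}{\refname}
\begin{thebibliography}{CSY22}

\bibitem[Ada66]{Adams}
J.~F. Adams.
\newblock On the groups $J(X)$. IV.
\newblock {\em Topology}, 5:21--71, 1966.

\bibitem[AH68]{AH}
D.~W. Anderson and L. Hodgkin.
\newblock The $K$-theory of Eilenberg--MacLane complexes.
\newblock {\em Topology}, 7:317--329, 1968.

\bibitem[Ati61]{Atiyah}
M.~F. Atiyah.
\newblock Characters and cohomology of finite groups.
\newblock {\em Publ. Math. IH\'ES}, 9:23--64, 1961.

\bibitem[Bal21]{Balderrama}
W. Balderrama.
\newblock The $C_2$-equivariant $K(1)$-local sphere.
\newblock arXiv:2103.13895, 2021.

\bibitem[Bou79]{Bousfield}
A.~K. Bousfield.
\newblock The localization of spectra with respect to homology.
\newblock {\em Topology}, 18:257--281, 1979.

\bibitem[CSY21]{AmbiHeight}
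S. Carmeli, T.~M. Schlank, and L. Yanovski.
\newblock Ambidexterity and height.
\newblock {\em Adv. Math.}, 385:107763, 2021. arXiv:2007.13089.

\bibitem[CSY22]{TeleAmbi}
S. Carmeli, T.~M. Schlank, and L. Yanovski.
\newblock Ambidexterity in chromatic homotopy theory.
\newblock {\em Invent. Math.}, 228:1145--1254, 2022. arXiv:1811.02057.

\bibitem[CY23]{CY}
S. Carmeli and A. Yuan.
\newblock Higher semiadditive Grothendieck--Witt theory and the $K(1)$-local sphere.
\newblock {\em Comm. Amer. Math. Soc.}, 3:65--111, 2023. arXiv:2109.12233.

\bibitem[HL13]{HL}
M.~J. Hopkins and J. Lurie.
\newblock Ambidexterity in $K(n)$-local stable homotopy theory.
\newblock Preprint, 2013.

\bibitem[Hop14]{HopkinsK1}
M.~J. Hopkins.
\newblock $K(1)$-local $E_\infty$-ring spectra.
\newblock In {\em Topological modular forms}, Math. Surveys Monogr. 201, pages 287--302. Amer. Math. Soc., 2014.

\bibitem[KP72]{KP}
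D.~S. Kahn and S.~B. Priddy.
\newblock Applications of the transfer to stable homotopy theory.
\newblock {\em Bull. Amer. Math. Soc.}, 78:981--987, 1972.

\bibitem[Li25]{Li}
Yifan Li.
\newblock Cardinalities in height 1.
\newblock arXiv:2505.09150, 2025.

\bibitem[Lin81]{Lin}
W.-H. Lin.
\newblock Algebraic Kahn--Priddy theorem.
\newblock {\em Pacific J. Math.}, 96(2):435--455, 1981.

\bibitem[Rav84]{Ravenel}
D.~C. Ravenel.
\newblock Localization with respect to certain periodic homology theories.
\newblock {\em Amer. J. Math.}, 106:351--414, 1984.

\bibitem[Szy13]{Szymik}
M. Szymik.
\newblock The chromatic filtration of the Burnside category.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 154:287--302, 2013. arXiv:2002.04877.

\end{thebibliography}

\end{document}
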